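# PREHOMOGENEOUS VECTOR SPACES, QUADRATIC EXTENSIONS AND PFISTER FORMS

Claude

*Autonomous unpublished manuscript*

**Introduction**

Throughout, $k$ is an infinite field of arbitrary characteristic. Let $J$ be a Freudenthal algebra over $k$ of dimension at least three with non-degenerate trace form. Thus $J$ is one of the following cubic Jordan algebras:

(1) a cubic étale algebra,

(2) an isotope of the algebra $\mathrm H_3(C)$ of ternary Hermitian matrices over a composition algebra $C$ of dimension $1,2,4$ or $8$ (with $\operatorname{char}k\ne2$ if $C=k$),

(3) a Jordan division algebra of dimension $9$,

(4) an Albert division algebra.

We study the prehomogeneous vector space $(G,V)$ with $V=k\oplus J\oplus J\oplus k$, whose definition is recalled in §1. The dimension of $V$ is $8,14,20,32$ or $56$, and $G$ has type $A_1^3,C_3,A_5,D_6$ or $E_7$ respectively.

We write $N$ for the cubic norm of $J$, a subscript for points with values in a $k$–algebra, and a superscript $\times$ for invertible elements. Every $x\in V_k^{\rm ss}$ determines a quadratic étale algebra $\alpha_V(x)$. The problem is to describe the set $\alpha_V^{-1}(F)$ of $G_k$–orbits belonging to a given quadratic algebra $F$.

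Kable and Yukie [10] solved this problem in case (1). Their two non-split $D_4$ cases are $J=k\times k_1$ with $k_1$ a quadratic field, and $J=k_1$ with $k_1$ a cubic field. Gan and Savin [4] interpreted these orbits by twisted composition algebras, and Pollack [18] extended the parametrization to associative $J$ in characteristic zero. For split $J$ see Igusa [8], Haris [7] and Krutelevich [11], and for $J=\mathrm H_3(k)$ also Yukie [20] and Pal [14]. Orbits over local and global fields of characteristic zero were studied by Muller [13]. Garibaldi and Petersson [5] determined when the stabilizers of type $E_6$ are isotropic. Their criterion, in terms of Pfister forms, is the closest precedent for the invariant used below.

Our aim is to extend Theorems (2.11) and (3.13) of [10] to the whole series (1)–(4). We prove that for every $J$ and every $F$

$$\text{(A)}\qquad \alpha_V^{-1}(F)\;\cong\;\Big(\mathfrak S_2\backslash F^\times/k^\times N(J_F^\times)\Big)\times\big(J^\times/\!\approx\big),$$

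where $\approx$ is an explicit equivalence relation depending on $F$. The first factor is the one found in [10]. The second is a single point in case (1), but it can be infinite in general.

In cases (2)–(4), $J$ has a coordinate norm form $\pi$, and each $y\in J^\times$ has a Pfister form $f(y)$ of dimension $4\dim\pi$. Let $I_F$ be the ideal of the Witt ring generated by the forms $\langle1,-\mathrm N_{F/k}(\zeta)\rangle$ with $\zeta\in F^\times$. We prove

$$\text{(B)}\qquad y\approx y'\iff f(y)\equiv f(y')\pmod{\pi I_F}$$

in cases (2) and (3), and in case (4) if $\pi$ is hyperbolic or $F=k\times k$. This gives complete invariants for the rational orbits. It covers, for instance, the $56$–dimensional space attached to any octonion division algebra over any field. As far as we know, (A) is new when $J$ is neither associative nor split, and (B) is new when $\pi$ is anisotropic of dimension at least two.

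One implication is left open. Suppose that $J$ is an Albert division algebra, $\pi$ is anisotropic and $F$ is a field. Then we prove (A) and the implication $\Rightarrow$ of (B), but we obtain $\Leftarrow$ only after a cubic extension of $k$. No such $J$ exists over a local or global field.

In §1 we replace semi-stable points by elements of rank one over $F$. In §2 we prove (A). In §3 we prove a chain lemma for quadratic forms, from which we deduce (B) in §§4,5. In §6 we discuss the invariants in some examples.

## §1. Rational orbits and elements of rank one

Our reference for Jordan algebras is [6]; see also the summary in [17, §§2,3]. Let $T$ be the trace form of $J$, let $z^\#$ be the adjoint and $\times$ its polarization, and put $U_ab=T(a,b)a-a^\#\times b$. Then
$$z^{\#\#}=N(z)z,\qquad z^{-1}=N(z)^{-1}z^\#,\qquad N(U_ab)=N(a)^2N(b).$$

For $y\in J^\times$ let $J^{[y]}$ be the isotope with unit $y$. Its $U$–operators are $U_aU_{y^{-1}}$, its norm is $N(y)^{-1}N$, and the inverse of $z$ in it is $U_yz^{-1}$. A similarity $g$ of $N$ is an isomorphism $J^{[y]}\to J^{[gy]}$. If $\chi$ is the cubic characteristic polynomial of $a$, substitution of $a$ is a norm preserving Jordan homomorphism $k[X]/(\chi)\to J$. So we may compute with polynomials in $a$ as in a commutative associative algebra.

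Let $M$ be the identity component of the group of similarities of $N$, and $\nu(g)$ the multiplier of $g$. The group $M$ contains the scalars and the operators $U_a$ for $a\in J^\times$. Since $\nu(g)=N(g1)$ and $\nu(N(a)U_a^{-1})=N(a)$, the set $N(J^\times)$ is the group $\nu(M_k)$. Define $g^\natural$ by $T(g^\natural a,gb)=\nu(g)T(a,b)$. Then $(gz)^\#=g^\natural z^\#$.

For $x=(x_0,x_1,x_2,x_3)\in V$ put
$$\begin{aligned}
n(a)x&=\big(x_0,\;x_1+x_0a,\;x_2+a\times x_1+x_0a^\#,\;x_3+T(x_2,a)+T(x_1,a^\#)+x_0N(a)\big),\\
m(g)x&=(x_0,\,gx_1,\,g^\natural x_2,\,\nu(g)x_3),\\
\iota x&=(x_3,-x_2,x_1,-x_0).
\end{aligned}$$
Let $r(z)=(1,z,z^\#,N(z))$ and $e=(0,0,0,1)$. The vectors $r(z)$ span $V$, and

(1.1) $$n(a)r(z)=r(z+a),\qquad m(g)r(z)=r(gz),\qquad \iota r(z)=N(z)\,r(-z^{-1}).$$

Let $G\subset\mathrm{GL}(V)$ be the algebraic group generated by the scalars, $m(M)$, $n(J)$ and $\iota$ (compare [9]). It is connected, since $\iota=-n(1)\cdot\iota n(1)\iota^{-1}\cdot n(1)$. In case (1) the groups of [10] map onto $G$ with kernel $R_{k_1/k}\mathrm{GL}(1)$, so they have the same rational orbits as $G$.

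The group $G$ preserves up to scalars Freudenthal's forms
$$\begin{aligned}
\langle x,x'\rangle&=x_0x_3'-T(x_1,x_2')+T(x_2,x_1')-x_3x_0',\\
\Delta(x)&=(x_0x_3-T(x_1,x_2))^2-4T(x_1^\#,x_2^\#)+4x_0N(x_2)+4x_3N(x_1),
\end{aligned}$$
and $n(a)$ and $\iota$ preserve them exactly. We have $\langle r(z),r(w)\rangle=N(w-z)$. The set $V^{\rm ss}$ is defined by $\Delta\ne0$.

Let $R$ be the Zariski closure of $\{\lambda r(z)\}$, the cone of elements of rank at most one. It is $G$–stable by (1.1), it contains $e$, and $\Delta$ vanishes on it. We call $x$ *finite* if $x_0$ is invertible. The equations $x_1^\#=x_0x_2$ and $N(x_1)=x_0^2x_3$ hold on $R$, so the finite points of $R$ are the points $\lambda r(z)$ with $\lambda$ invertible.

If $x\neq0$, the first coordinate of $\iota n(a)x$ is a non-zero polynomial in $a$. Hence finitely many non-zero vectors of $V_{\bar k}$ can be made finite simultaneously by an element of $G_k$. In particular $G$ is transitive on the lines in $R$.

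**Lemma (1.2)** *Let $P$ be the stabilizer in $G$ of the line through $e$. Then $P_k=k^\times m(M_k)n(J)$. If $h\in G_k$ and $he$ is finite, then $h\in n(J)\,\iota P_k$.*

*Proof.* An element $h\in P_k$ preserves $e^\perp=\{x_0=0\}$, so $hr(0)$ is finite. After multiplying $h$ by a scalar and some $n(a)$, we may assume $hr(0)=r(0)$. Then $h$ preserves $r(0)^\perp=\{x_3=0\}$. It also preserves the tangent spaces $\{x_2=x_3=0\}$ and $\{x_0=x_1=0\}$ of $R$ at $r(0)$ and $e$. So it preserves the four summands of $V$, and as it preserves $R$, it is $m(g)$ for a similarity $g$. The same argument applies over $\bar k$. Since $P$ is parabolic, it is connected, and so $g\in M$.

If $he$ is finite, then $he=c\,r(a)=c\,n(a)\iota e$ with $c\in k^\times$ and $a\in J$. This gives the second assertion.

Q.E.D.

The following decomposition is known in good characteristic. It goes back to Ferrar [3], and it is one of Pollack's lifting laws [18]. We include a proof valid in every characteristic.

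**Lemma (1.3)** *Every $x\in V^{\rm ss}_{k^{\rm sep}}$ is a sum $u+u'$ with $u,u'\in R_{k^{\rm sep}}$, and the pair $\{u,u'\}$ is unique. A sum $u+u'$ of elements of $R$ is semi-stable if and only if $\langle u,u'\rangle\ne0$.*

*Proof.* A finite point can be brought to the form $(1,0,c,d)$ by a scalar and some $n(a)$. We call this normalizing. For such a point $\Delta=d^2+4N(c)$. We may assume that $x$ is normalized.

If $N(c)\ne0$, let $\rho,\rho'$ be the roots of the separable polynomial $X^2-dX-N(c)$. Then

(1.4) $$x=\frac{\rho'}{\rho'-\rho}\,r(\rho c^{-1})-\frac{\rho}{\rho'-\rho}\,r(\rho'c^{-1}).$$

If $N(c)=0$, then $d\neq0$, and normalizing $\iota x$ replaces $c$ by $-d^{-2}c^\#$. Since $c^{\#\#}=0$, doing this twice leads to a point $r(0)+d'e$. This proves existence.

Suppose that $(1,0,c,d)=\lambda r(z)+\mu r(w)$, and put $y=w-z$. Then $\lambda+\mu=1$, $z=-\mu y$ and $w=\lambda y$. Therefore
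$$c=\lambda\mu\,y^\#,\qquad d=\lambda\mu(\lambda-\mu)N(y),\qquad \Delta=(\lambda\mu N(y))^2.$$
By density, $\Delta(u+u')=\langle u,u'\rangle^2$ on $R\times R$. This gives the last assertion.

If $\Delta\ne0$ in this computation, then $z=\rho c^{-1}$ and $w=\rho'c^{-1}$, where $\rho=-\lambda\mu^2N(y)$ and $\rho'=\lambda^2\mu N(y)$. These have sum $d$ and product $-N(c)$, so the decomposition is (1.4). Given two decompositions of $x$, we can make $x$ and all four terms finite and then normalize. This proves uniqueness.

Q.E.D.

For $x\in V_k^{\rm ss}$, the Galois action on $\{u,u'\}$ defines the quadratic étale algebra $\alpha_V(x)$. Let $F$ be a quadratic étale algebra, with conjugation denoted by a bar, and put
$$X_F=\{u\in R_F\mid\langle u,\bar u\rangle\in F^\times\}.$$
Lemma (1.3) gives the following proposition, in which $\mathfrak S_2$ acts by conjugation.

**Proposition (1.5)** *The map $u\mapsto u+\bar u$ induces a bijection $\mathfrak S_2\backslash(G_k\backslash X_F)\cong\alpha_V^{-1}(F)$.*

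## §2. The fibers of $\alpha_V$

Write $F=k\oplus k\theta$ with $\theta+\bar\theta=p$ and $\theta\bar\theta=q$. In characteristic two we have $p\ne0$. Every orbit in $X_F$ contains a finite point. The finite points of $X_F$ are the points $\lambda r(a+\theta y)$ with $\lambda\in F^\times$, $a\in J$ and $y\in J^\times$.

For $y\in J^\times$ and $a\in J$ we define

(2.1) $$y*a=U_ay^{-1}+pa+qy.$$

In $J^{[y]}$ this is the element $a^2+pa+q=z\bar z$, where $z=a+\theta y$. So $(gy)*(ga)=g(y*a)$ for every similarity $g$, and $N(y)N(y*a)=\mathrm N_{F/k}(N(z))$.

Suppose that $z$ is invertible. In $J^{[y]}$ the negative of its inverse is $-\bar z(z\bar z)^{-1}$, whose coefficient of $\theta$ is $(z\bar z)^{-1}$. Applying $U_y^{-1}$, we find that in $J_F$

(2.2) $$-z^{-1}=a_1+\theta\,(y*a)^{-1}\quad\text{for some }a_1\in J.$$

Consequently the element $h=m(U_{y*a})\,n(-a_1)\,\iota\,n(a)$ of $G_k$ satisfies

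(2.3) $$h\,r(\theta y)=N(a+\theta y)\,r\big(\theta\,(y*a)\big).$$

Let $\approx$ be the equivalence relation on $J^\times$ generated by $y\approx gy$ for $g\in M_k$, and by $y\approx y*a$ whenever $y*a$ is invertible. Note that $y^{-1}=U_{y^{-1}}y\approx y$. We put $\Lambda=k^\times N(J_F^\times)$.

The next lemma is the reason why the fiber is a product. It is an analogue, for Jordan algebras, of Merkurjev's description of the reduced norms of unitary elements [12].

**Lemma (2.4)** *For all $y\in J^\times$ and $\lambda\in\Lambda$ we have $\lambda r(\theta y)\in G_k\,r(\theta y)$. If $J$ is not a division algebra, then $\Lambda=F^\times$.*

*Proof.* The elements $\lambda\in F^\times$ with $\lambda r(\theta y)\in G_kr(\theta y)$ form a group $\Lambda_y$ containing $k^\times$. By (2.3), $N(a+\theta y)\in\Lambda_y$ whenever $y*a\in M_ky$. If $t\in k$ and $t+\theta\in F^\times$, then $y*(ty)=\mathrm N_{F/k}(t+\theta)y$, so $(t+\theta)^3\in\Lambda_y$. Hence $\Lambda_y$ contains all cubes.

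We claim that

(2.5) $$N(a+\theta y)\in\Lambda_y\quad\text{if }a+\theta y\text{ and }2a+py\text{ are invertible.}$$

We compute with polynomials in $a$ in $J^{[y]}$. Put $z=a+\theta$, $d=2a+p$ and $a'=(a^2-q)d^{-1}$. Then $z^2=d(a'+\theta)$, and so $y*a'=(z\bar zd^{-1})^2$. This is the image of the unit $y$ under an invertible $U$–operator of $J^{[y]}$, so it lies in $M_ky$. Therefore $N(a'+\theta y)\in\Lambda_y$, which gives $N(a+\theta y)^2\in\Lambda_y$. Since cubes belong to $\Lambda_y$, (2.5) follows.

Suppose that $J$ is not a division algebra. Then $J^{[y]}$ has an idempotent $\varepsilon$ such that $t\varepsilon+t'(y-\varepsilon)$ has norm $tt'^2$ in $J^{[y]}$. This shows that $\Lambda=F^\times$. By (2.5), $(t+\theta)(t'+\theta)^2\in\Lambda_y$ for all $t,t'$ outside a finite subset of $k$, and hence $(t+\theta)/(t'+\theta)\in\Lambda_y$. Multiplication by $\zeta\in F^\times$ permutes the infinitely many $k$–lines in $F$. So $\zeta$ is such a quotient up to a factor in $k^\times$, and $\Lambda_y=F^\times$.

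Suppose that $J$ is a division algebra, and let $w\in J_F^\times$. The $k$–subspaces $U_wJ$ and $J+k\theta y$ of $J_F$ have dimensions $\dim J$ and $\dim J+1$, so they meet non-trivially. Thus $U_wb=a+t\theta y$ for some $b\in J^\times$, $a\in J$ and $t\in k$. We have
$$N(w)^2\in k^\times N(a+t\theta y).$$
If $t=0$, the right hand side is $k^\times$. Otherwise we rescale $b$ so that $t=1$. If $2a+py\neq0$, then (2.5) applies. If $2a+py=0$, the characteristic is not two and $a\in ky$, so $N(a+\theta y)$ is a cube up to $k^\times$. In all cases $N(w)^2\in\Lambda_y$, and therefore $N(w)\in\Lambda_y$.

Q.E.D.

**Theorem (2.6)** *For every $J$ in cases (1)–(4) and every quadratic étale algebra $F$, there is a bijection*
$$\Big(\mathfrak S_2\backslash F^\times/k^\times N(J_F^\times)\Big)\times\big(J^\times/\!\approx\big)\;\cong\;\alpha_V^{-1}(F).$$
*The pair $(\lambda,y)$ corresponds to the orbit of*
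$$x(\lambda,y)=\big(\mathrm{Tr}_{F/k}(\lambda),\;\mathrm{Tr}_{F/k}(\lambda\theta)\,y,\;\mathrm{Tr}_{F/k}(\lambda\theta^2)\,y^\#,\;\mathrm{Tr}_{F/k}(\lambda\theta^3)\,N(y)\big).$$

*Proof.* For a finite point $u=\lambda r(a+\theta y)$ of $X_F$, let $c(u)$ be the class of $(\lambda,y)$ in $(F^\times/\Lambda)\times(J^\times/\!\approx)$. We first show that $c(hu)=c(u)$ whenever $h\in G_k$ and $hu$ is finite.

Elements of $P_k$ preserve finiteness and $c$, by Lemma (1.2) and (1.1). For $h=\iota$ the assertion follows from (1.1) and (2.2). So by Lemma (1.2) it holds whenever $he$ is finite. In general, choose $b\in J$ such that $u_1=\iota n(b)u$ and $hr(-b)$ are finite. Put $h_1=hn(-b)\iota^{-1}$. Then $h_1e=-hr(-b)$ is finite, and so
$$c(hu)=c(h_1u_1)=c(u_1)=c(u).$$

Thus $c$ is defined on $G_k\backslash X_F$, and it is clearly surjective. Every orbit contains a point $\lambda r(\theta y)$. If $y\approx y'$, then by (1.1) and (2.3) this orbit contains a point $\lambda_1r(\theta y')$, and $\lambda_1\in\lambda\Lambda$. By Lemma (2.4) it then contains $\lambda'r(\theta y')$ for every $\lambda'\in\lambda\Lambda$. So $c$ is injective.

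Finally, the conjugate of $\lambda r(\theta y)$ is $\bar\lambda r(py-\theta y)$, and $-y\approx y$. So $\mathfrak S_2$ acts on the first factor only. The theorem now follows from Proposition (1.5).

Q.E.D.

In case (1), $M_k$ contains the multiplications by $J^\times$, so the second factor is a point. Theorem (2.6) then reduces to Theorems (2.11) and (3.13) of [10].

The relation $\approx$ can always be tested in one step.

**Proposition (2.7)** (1) *We have $y\approx y'$ if and only if $y'\in M_k(y*a)$ for some $a\in J$.*

(2) *If $F=k\times k$, then $J^\times/\!\approx$ is a point.*

*Proof.* Consider (1). Suppose that $y\approx y'$, and choose $h\in G_k$ with $hr(\theta y)\in F^\times r(\theta y')$. Let $t\in k$ with $t+\theta\in F^\times$. By (2.3) there is $h_t\in P_k\,\iota\,n(ty)$ which stabilizes $F^\times r(\theta y)$. We have $h_t^{-1}e\in k^\times r(-ty)$. The first coordinate of $hr(-ty)$ is a polynomial in $t$ which does not vanish at $t=-\theta$. So we can choose $t$ such that $hh_t^{-1}e$ is finite. Then $hh_t^{-1}\in k^\times n(J)\,\iota\,m(g)n(a)$ for some $g\in M_k$ and $a\in J$. By (2.2), $y'=(g(y*a))^{-1}\in M_k(y*a)$.

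For (2), note that changing $\theta$ does not change $\approx$, since it only replaces $y*a$ by a scalar multiple of some $y*a'$. Take $\theta=(1,0)$. Given $y\in J^\times$, choose $t\in k^\times$ such that $a=(ty-1)^{-1}$ exists. Then $1*a=a^2+a=tU_ay$, so $y\approx1$.

Q.E.D.

## §3. A chain lemma for quadratic forms

In this section $F$ is a field. We follow [2]. The forms $\langle\gamma_1,\dots,\gamma_n\rangle$ are symmetric bilinear forms, and $W(k)$ is their Witt ring. It acts on the Witt group of non-singular quadratic forms. We fix a quadratic Pfister form $\pi$, allowing dimension one if $\operatorname{char}k\neq2$. The non-zero values of $\pi$ are similarity factors of $\pi$.

Let $s:F\to k$ be the linear map with $s(1)=0$ and $s(\theta)=1$, and let $s_*$ be the associated transfer. Let $a,y$ be symmetric matrices over $k$ such that $y$ and $a+\theta y$ are invertible. The Gram matrix of $s_*(a+\theta y)$ is
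$$\begin{pmatrix}y&a+py\\a+py&pa+(p^2-q)y\end{pmatrix}.$$
Taking the Schur complement, we get

(3.1) $$s_*(a+\theta y)\cong y\perp-(ay^{-1}a+pa+qy).$$

In particular $s_*\langle\zeta\rangle\cong\langle s(\zeta),-s(\zeta)\mathrm N_{F/k}(\zeta)\rangle$ for $\zeta\notin k$. If $\zeta\in k^\times$, then $s_*\langle\zeta\rangle=0$ in $W(k)$. Therefore $I_F=s_*W(F)$. By Frobenius reciprocity, $\pi I_F$ consists of the classes $s_*(\pi\otimes\psi)$ with $\psi$ a diagonal form over $F$.

**Lemma (3.2)** *Let $L/k$ be a cubic field extension and $\omega$ a Witt class of quadratic forms over $k$. If $\omega_L\in\pi I_{F\otimes L}$, then $\omega\in\pi I_F$.*

*Proof.* Write $L=k(\eta)$, and define $s':L\to k$ by $s'(1)=1$ and $s'(\eta)=s'(\eta^2)=0$. Then $s'_*\langle1\rangle=\langle1\rangle$ in $W(k)$, so $\omega=s'_*(\omega_L)$. The map $s\otimes s':F\otimes L\to k$ factors through both $L$ and $F$. Hence $s'_*I_{F\otimes L}\subset s_*W(F)=I_F$.

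Q.E.D.

We consider the following moves on a diagonal form $\varphi=\langle\gamma_1,\dots,\gamma_n\rangle$:

(a) permute the entries,

(b) multiply an entry by a non-zero value of $\pi$,

(c) if $\gamma_1+\gamma_2\ne0$, replace $\gamma_1,\gamma_2$ by $\gamma_1+\gamma_2,\ \gamma_1\gamma_2(\gamma_1+\gamma_2)$,

(d) multiply an entry by an element of $\mathrm N_{F/k}(F^\times)$.

Moves (a)–(c) preserve the isometry class of $\pi\otimes\varphi$, and (d) preserves its Witt class modulo $\pi I_F$. The next lemma is a familiar property of multiples of Pfister forms (compare [19]), and it holds over any field.

**Lemma (3.3)** *If $\gamma\ne0$ is a value of $\pi\otimes\varphi$, then the moves* (a)–(c) *transform $\varphi$ into a form with first entry $\gamma$.*

*Proof.* Write $\gamma=\sum\gamma_i\pi(v_i)$ with as few non-zero terms as possible. Then no partial sum of these terms vanishes. Use (b) to replace the corresponding $\gamma_i$ by $\gamma_i\pi(v_i)$, and add these entries one at a time by (a) and (c).

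Q.E.D.

**Proposition (3.4)** *Let $\varphi,\varphi'$ be diagonal forms of the same dimension $n$. If $\pi\otimes\varphi\equiv\pi\otimes\varphi'\pmod{\pi I_F}$, then $\varphi$ and $\varphi'$ are connected by the moves* (a)–(d) *and their inverses.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put $\omega=\pi\otimes(\varphi\perp-\varphi')$.

Suppose that $\omega$ is isotropic. Since a non-singular isotropic form is universal, $\pi\otimes\varphi$ and $\pi\otimes\varphi'$ have a common non-zero value. By Lemma (3.3) we may assume that $\varphi$ and $\varphi'$ have the same first entry. We remove it and apply the induction hypothesis.

Suppose that $\omega$ is anisotropic. Choose a diagonal form $\psi$ over $F$ of least dimension such that $\omega$ is Witt equivalent to $s_*(\pi\otimes\psi)$. We claim that $s_*(\pi\otimes\psi)$ is anisotropic. Otherwise $\pi\otimes\psi$ takes a value in $k$ on a non-zero vector. It then represents some $\gamma\in k^\times$, because it is universal if that value is zero. By Lemma (3.3) over $F$, we may assume that $\gamma$ is an entry of $\psi$. This entry can be omitted, which contradicts the choice of $\psi$.

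Hence $\omega\cong s_*(\pi\otimes\psi)$ and $\dim\psi=n$. Since $\omega$ represents $\gamma_1$, the form $\pi\otimes\psi$ represents some $\zeta$ with $s(\zeta)=\gamma_1$. By Lemma (3.3) we may assume $\psi=\langle\zeta\rangle\perp\psi_1$. Then
$$\omega\cong\pi\otimes\langle\gamma_1,-\gamma_1\mathrm N_{F/k}(\zeta)\rangle\perp s_*(\pi\otimes\psi_1).$$
Now use (d) to replace the entry $\gamma_1$ of $\varphi$ by $\gamma_1\mathrm N_{F/k}(\zeta)$. The new form $\omega$ is Witt equivalent to $s_*(\pi\otimes\psi_1)$, which has smaller dimension. So it is isotropic, and we are in the first case.

Q.E.D.

## §4. The reduced case

Let $\pi$ be the norm of the composition algebra $C$. We write an element of $\mathrm H_3(C)$ as $(\xi_1,\xi_2,\xi_3;c_1,c_2,c_3)$, where the $\xi_i$ are the diagonal entries and $c_1,c_2,c_3$ are the entries in the positions $(2,3),(3,1),(1,2)$. Then
$$N=\xi_1\xi_2\xi_3-\sum\xi_i\pi(c_i)+\mathrm{tr}(c_1c_2c_3).$$

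We recall the Pfister invariants. Every algebra in case (2) is isomorphic to $\mathrm H_3(C)^{[y]}$ with $y=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$. The form $\pi$ depends only on its isotopy class, and the Pfister form

(4.1) $$\pi\perp\langle\gamma_1\gamma_2\gamma_3\rangle\otimes\langle\gamma_1,\gamma_2,\gamma_3\rangle\otimes\pi$$

depends only on its isomorphism class [6, §41].

An algebra in case (3) or (4) has a unique *reduced model* [16, Theorem 2.8]. This is an algebra in case (2) which becomes isomorphic to the given algebra over every field over which the latter ceases to be a division algebra. The two forms are then defined through the reduced model, and $\pi$ is again an isotopy invariant (see [17, §3]).

In all three cases we denote by $f(y)$ the form (4.1) of $J^{[y]}$. It is compatible with field extensions, and $f(gy)=f(y)$ for every similarity $g$.

The group $M$, the operation $*$ and the function $f$ do not change if $J$ is replaced by an isotope. So in studying them in case (2) we may assume $J=\mathrm H_3(C)$. We use three kinds of elements of $M_k$:

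* the congruences by $\mathrm{GL}(3)_k$;
* the elementary transformations, which add a $C$–multiple of one row to another and perform the conjugate operation on the columns;
* for $\epsilon\in C^\times$, the map

(4.2) $$(\xi_1,\xi_2,\xi_3;c_1,c_2,c_3)\mapsto\big(\xi_1,\xi_2,\pi(\epsilon)\xi_3;\ \epsilon c_1,\ c_2\epsilon,\ \pi(\epsilon)^{-1}\bar\epsilon c_3\bar\epsilon\big).$$

The map (4.2) multiplies $N$ by $\pi(\epsilon)$, by the Moufang identity $(\epsilon c_1)(c_2\epsilon)=\epsilon(c_1c_2)\epsilon$. All these maps belong to connected families through the identity, so they do lie in $M$.

Elementary transformations bring every element of $\mathrm H_3(C)$ to diagonal form. Indeed, since the bilinear form of $\pi$ is non-degenerate, they produce a non-zero diagonal entry in any non-zero matrix, and this entry clears its row and column.

An invertible symmetric $3\times 3$ matrix $y$ over $k$ is not alternating, so it is diagonalizable by $\mathrm{GL}(3)_k$. For such $y$, (4.1) gives

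(4.3) $$f(y)=\pi\perp\langle\det y\rangle\otimes y\otimes\pi.$$

**Proposition (4.4)** *Let $J$ be in case (2), (3) or (4), and let $F$ be a field. If $y\approx y'$, then $f(y)\equiv f(y')\pmod{\pi I_F}$.*

*Proof.* We may assume that $y'=y*a$ with $a\notin ky$. By Lemma (3.2) we may assume that the cubic polynomial $N(a-ty)$ has a root $t\in k$. Then $a_0=a-ty$ is non-zero and not invertible, so we are in case (2) and may take $J=\mathrm H_3(C)$. If $\pi$ is hyperbolic there is nothing to prove, so let $\pi$ be anisotropic. Applying an element of $M_k$ to both $y$ and $a$, we may assume that $a_0$ is diagonal with first entry zero.

Suppose first that $y_{11}=0$. Since
$$y'=U_{a_0}y^{-1}+(2t+p)a_0+(t^2+pt+q)y,$$
we also have $y'_{11}=0$. We show that $f(y)$ is hyperbolic; the same argument then applies to $f(y')$. Choose $g\in M_k$ with $gy=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$, and put
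$$w=g^\natural\,\mathrm{diag}(1,0,0)=\big(g\,\mathrm{diag}(0,1,1)\big)^\#.$$
Then $w\ne0$, $w^\#=0$ and $T(w,gy)=0$. From $w^\#=0$ we get $w_{ii}w_{jj}=\pi(w_{ij})$ for all $i,j$. As $\pi$ is anisotropic, some $w_{ii}$ is non-zero. Now
$$\sum_j\gamma_j\pi(w_{ij})=w_{ii}\,T(w,gy)=0.$$
So the Pfister form $f(y)$ is isotropic, hence hyperbolic.

Suppose next that $y_{11}\ne0$. We use this entry to clear $y_{12}$ and $y_{13}$, which does not change $a_0$. If $y_{23}\ne0$, we then apply (4.2) with $\epsilon=\bar y_{23}$. After this, $y$ and $a$ are symmetric matrices over $k$, and $y'=ay^{-1}a+pa+qy$. By (3.1), the bilinear forms $y$ and $y'$ are congruent modulo $I_F$. Also $\det y\det y'\in\mathrm N_{F/k}(F^\times)$, so $\langle\det y\rangle\equiv\langle\det y'\rangle\pmod{I_F}$. The proposition follows from (4.3).

Q.E.D.

**Theorem (4.5)** *Let $J$ be in case (2) and let $F$ be a quadratic étale algebra.*

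(1) *We have $y\approx y'$ if and only if $f(y)\equiv f(y')\pmod{\pi I_F}$.*

(2) *There is a bijection*
$$\big\{\langle1,\gamma_1\rangle\otimes\langle1,\gamma_2\rangle\otimes\pi \bmod \pi I_F\ \big|\ \gamma_1,\gamma_2\in k^\times\big\}\;\cong\;\alpha_V^{-1}(F).$$
*The class of $f(y)$ corresponds to the orbit of*
$$\big(2,\;py,\;(p^2-2q)y^\#,\;(p^3-3pq)N(y)\big).$$

*Proof.* Consider (1). If $F=k\times k$, then $I_F$ is the ideal of even-dimensional forms. So $f(y)\in\pi I_F$ for all $y$, and Proposition (2.7)(2) applies.

Let $F$ be a field. One implication is Proposition (4.4). For the other, we may assume that $J=\mathrm H_3(C)$ and that $y,y'$ are diagonal. Multiplying them by $N(y)$ and $N(y')$, we may assume that their determinants are squares. Then $\pi\otimes y\equiv\pi\otimes y'\pmod{\pi I_F}$ by (4.3). By Proposition (3.4) it is enough to check that the moves (a)–(d) preserve the class of a diagonal matrix under $\approx$.

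Moves (a) and (c) come from $\mathrm{GL}(3)_k$, and (b) comes from (4.2). For (d), let $y=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$ and $a=\mathrm{diag}(t\gamma_1,t'\gamma_2,t'\gamma_3)$. Then
$$y*a=\mathrm N_{F/k}(t'+\theta)\cdot\mathrm{diag}\Big(\mathrm N_{F/k}\Big(\frac{t+\theta}{t'+\theta}\Big)\gamma_1,\ \gamma_2,\ \gamma_3\Big).$$
Every element of $F^\times$ has the form $(t+\theta)/(t'+\theta)$ up to $k^\times$, and multiplication by a square is a move of type (b). This proves (1).

Statement (2) follows from (1) and Theorem (2.6), because $\Lambda=F^\times$ by Lemma (2.4).

Q.E.D.

## §5. The division cases

If $F=k\times k$, Theorem (2.6) and Proposition (2.7) identify $\alpha_V^{-1}(F)$ with $k^\times/N(J^\times)$ modulo inversion. For the rest of this section $F$ is a field.

Any element of $J\setminus k$ generates a cubic field $L$, and $J_L$ is in case (2). By Theorem (4.5) and Lemma (3.2),

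(5.1) $$f(y)\equiv f(y')\pmod{\pi I_F}\iff y\approx y'\text{ in }J_L.$$

So it remains to descend the relation $\approx$ from $L$ to $k$.

**Proposition (5.2)** *Suppose that $J$ is in case (3), or in case (4) with $\pi$ hyperbolic. If $y,y'\in J^\times$ and $y\approx y'$ in $J_L$, then $y\approx y'$ in $J$.*

*Proof.* An Albert division algebra with $\pi$ hyperbolic is a first Tits construction, and all its isotopes are isomorphic ([15, Corollary 4.9]; see [17, §§1,3]). Its group of norm similarities is connected. So $M_k$ is transitive on $J^\times$.

In case (3), $J$ is the space of symmetric elements of an algebra $(B,\tau)$ of degree three with unitary involution, and $\pi$ is the norm of the center $K$ of $B$. If $K=k\times k$, then $J$ is associative, and left multiplications show that $M_k$ is transitive. So let $K$ be a field. Then $B$ is a division algebra. The group $M$ is the quotient of $\mathrm{GL}(1)\times R_{K/k}\mathrm{GL}_1(B)$, acting by $y\mapsto t\,by\tau(b)$, by the subgroup $R_{K/k}\mathrm{GL}(1)$. By Hilbert's Theorem 90, every element of $M_L$ has this form with $t\in L^\times$ and $b\in B_L^\times$.

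Let $D=B\otimes_kF$, with the involution $(b\otimes\zeta)^\dagger=\tau(b)\otimes\bar\zeta$. We have
$$y*a=(ay^{-1}+\theta)\,y\,(ay^{-1}+\theta)^\dagger.$$
Therefore $y'=tZyZ^\dagger$ for some $t\in L^\times$ and $Z\in D_L^\times$. We may assume that $N(y)$ and $N(y')$ are squares in $k$. Taking reduced norms then shows that $t=\xi\xi^\dagger$ for a central element $\xi$ of $D_L$. So we may assume $t=1$.

Next we descend the equation $y'=ZyZ^\dagger$ to $k$. This is the cubic case of the theorem of Bayer-Fluckiger and Lenstra [1], and we give a direct argument valid in all characteristics.

If $F\not\cong K$, then $D$ is a division algebra. If $F\cong K$, then $D\cong B\times B$ and $\dagger$ preserves both factors. We work in one simple factor $D_0$, which is a division algebra. Write $L=k(\eta)$. The coefficient of $\eta^2$ in $(A_0+A_1\eta)Z$ is a left $D_0$–linear function of $(A_0,A_1)\in D_0^2$, so it has a non-trivial zero. Thus there are polynomials $A\neq0$ and $A'$ over $D_0$, of degree at most one, with $A(\eta)Z=A'(\eta)$. Then
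$$A(\eta)\,y'A(\eta)^\dagger=A'(\eta)\,yA'(\eta)^\dagger.$$
Both sides have degree at most two in $\eta$, so this is an identity of polynomials. We substitute for $\eta$ an element of $k$ at which $A$ does not vanish. This shows that $y'=ZyZ^\dagger$ for some $Z\in D$.

Write $Z=b_0+b_1\theta$ with $b_0,b_1\in B$. If $b_1=0$, then $y'\in M_ky$. Otherwise put $b=b_1^{-1}b_0$. Then
$$b_1^{-1}y'\tau(b_1)^{-1}=by\tau(b)+p\,by+qy+\theta\,\big(y\tau(b)-by\big).$$
The left hand side lies in $B$. So $a=by$ is symmetric, and the right hand side is $y*a$. Hence $y\approx y'$.

Q.E.D.

Combining Theorem (2.6), (5.1) and Proposition (5.2), we get the following theorem.

**Theorem (5.3)** *Let $F$ be a separable quadratic field. Suppose that $J$ is in case (3), or in case (4) with $\pi$ hyperbolic. Every orbit in $\alpha_V^{-1}(F)$ contains a point $x(\lambda,y)$. The points $x(\lambda,y)$ and $x(\lambda',y')$ lie in the same orbit if and only if*
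$$\lambda'\in\{\lambda,\bar\lambda\}\,k^\times N(J_F^\times)\qquad\text{and}\qquad f(y)\equiv f(y')\pmod{\pi I_F}.$$

**Remark (5.4)** Let $J$ be in case (4) with $\pi$ anisotropic. The two conditions of Theorem (5.3) are still necessary. By Theorem (2.6) and Proposition (2.7), we get a necessary and sufficient criterion if we replace the second one by the condition that $J^{[y']}\cong J^{[y*a]}$ for some $a\in J$. We have not proved that the congruence of Pfister forms implies this condition.

## §6. Interpretation of the invariants

Let $n_F$ be the norm form of $F$, and assume in this section that $\operatorname{char}k\ne2$.

For $J=\mathrm H_3(k)$ we have $\pi=\langle1\rangle$. If $F$ is a field, $I_F$ is the annihilator of $n_F$. The class of $f(y)$ is therefore determined by the $3$–fold Pfister form $n_F\otimes f(y)$, that is, by an octonion algebra containing $F$. This is the parametrization of [20], [14].

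For larger $C$, the form $n_F\otimes f(y)$ is still an invariant of the orbit, but it need not be complete. Let $k=\mathbb C(t_1,\dots,t_5)$, let $C$ be the octonion algebra with norm $\pi=\langle\!\langle t_1,t_2,t_3\rangle\!\rangle$, and let $F=k(\sqrt{t_1})$. Then $n_F\otimes\pi$ is hyperbolic, so $n_F\otimes f(y)$ is hyperbolic for every $y$. On the other hand, norms from $F$ are values of $\pi$, so $\pi I_F=0$. By Theorem (4.5), the fiber over $F$ for $J=\mathrm H_3(C)$ is the set of all $5$–fold Pfister forms divisible by $\pi$. This set is infinite, since the forms $\pi\otimes\langle\!\langle t_4,t_5-c\rangle\!\rangle$ with $c\in\mathbb C$ are distinguished by their residues.

Finally let $k$ be a number field, and let $J$ be in case (2) with $\dim C\ge2$. Let $\Sigma$ be the set of real places at which $\pi$ is definite and $F$ is complex. The forms $f(y)$ are determined by their signatures. At a place of $\Sigma$ the ideal $I_F$ has signature zero, so the signature of $f(y)$ is an invariant of the orbit. By weak approximation, its two possible values can be prescribed independently at these places. Multiplying $\gamma_1$ by a norm from $F$, we can make the signature zero at all other real places. So $\alpha_V^{-1}(F)$ has exactly $2^{|\Sigma|}$ elements. Over a number field the second factor in (A) is thus accounted for by the real places, while over a general field its description requires the congruence in (B).
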